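# Unpredictable Recognition Makes Legislative Bargaining Tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Baron–Ferejohn model, the price of a vote is the voter's continuation value, which in turn depends on whose votes are bought. Stationary payoffs are known to be unique under every voting rule, but no efficient way to compute them has been available for general rules. I show that they can be computed, in time polynomial in the size of the game and the number of digits required, exactly when a cheapest winning coalition can be found in polynomial time. The algorithm and the uniqueness theorem extend to proposers who are uncertain about acceptance thresholds. When future proposers are partly predictable, finding an approximate equilibrium is PPAD-complete, even with three legislators and simple majority rule.

## 1 Introduction

A legislator who wants to pass a proposal must learn whose votes are cheap. In the model of Baron and Ferejohn (1989), the prices of votes solve a fixed-point problem. Eraslan and McLennan (2013) proved that this problem has one solution, whatever the winning coalitions, recognition probabilities and discount factors. Their theorem gives every voting body a well-defined measure of bargaining power. However, its proof is topological and does not say how to find that measure. Kalandrakis (2015) gave an efficient method for quota rules, in which all votes count equally. To my knowledge, the general problem has remained open, including the case of weighted voting. This paper settles it.

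A small parliament shows the difficulty. One large party has two seats, three small parties have one each, and three votes pass a proposal. Each party proposes with probability 1/4, and the discount factor is 0.9. A small proposer can recruit either the large party or both of the other small ones.

If small proposers always recruit the large party, it expects 0.7 of the dollar and each small party expects 0.1. It is then too expensive to recruit. If they never recruit it, it expects 7/37 and each small party expects 10/37. It is then the cheapest partner available. In equilibrium it expects 0.4, and small proposers recruit it with probability 13/18. Equilibrium thus rests on a tie between coalitions, and a larger parliament has exponentially many coalitions that might be tied.

My treatment of uncertain thresholds and predictable proposers draws on two ideas in Agranov, Ali, Bernheim and Palfrey (2025), who study finite-horizon games and do not consider computation. They pose the proposer's task as an optimization against a distribution of acceptance thresholds. They also stress that strength undermines itself, because a legislator who expects to do well tomorrow is excluded today.

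I measure thresholds as fractions of continuation values. The proposer's gain then becomes a maximum of nonnegative linear functions of the values she withholds from others. In equilibrium, the withheld amounts form a balanced flow among the legislators. Balance yields an inequality showing that every wrong guess about payoffs identifies a half-space containing the right answer. That inequality gives both a short proof of uniqueness and a polynomial-time algorithm.

The same exclusion of the strong has a very different effect when legislators receive news about future proposers. It then acts as logical negation, and three legislators can simulate a circuit. The diffuse beliefs studied by Agranov et al. remove this obstacle.

Section 2 reviews earlier work. Section 3 presents the model and the inequality, and Section 4 describes the algorithm. Section 5 states the complexity results, and Section 6 concludes. The appendices contain the proofs.

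## 2 Related Literature

The paper connects work on stationary bargaining, on computing market equilibria, and on the complexity of dynamic games.

Eraslan (2002) proved payoff uniqueness for quota rules. Eraslan and McLennan (2013) extended it to arbitrary, proposer-specific winning coalitions, using the fixed point index. The closest computational result is that of Kalandrakis (2015), who solves quota games exactly through at most $n$ linear systems in two unknowns. Particular weighted games have also been solved analytically (for example, Montero 2006). Evdokimov (2026) lets the surplus depend on the coalition, exhibits multiple equilibria, and proves uniqueness by index methods for $M^\natural$-concave surplus without delay. I keep the surplus fixed. Uniqueness in the standard model is therefore Eraslan and McLennan's theorem. What is new here is the inequality behind my proof, the extension to uncertain thresholds, and the complexity results.

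The inequality resembles the weak axiom that Arrow, Block and Hurwicz (1959) derived for gross substitutes. Its proof cancels logarithms around a balanced flow, a device also found in convex programs for linear exchange economies (Jain 2007; Devanur, Garg and Végh 2016). In optimization, such an inequality is called a Minty condition. Anagnostides, Farina, Sandholm and Zhang (2025) solve Lipschitz variational inequalities under that condition in polynomial time. The map here is discontinuous, and I approximate the equilibrium point itself. To extract an answer from the ellipsoid method, I average its queries, following Papadimitriou and Roughgarden (2008) and Nemirovski, Onn and Rothblum (2010).

Stationary equilibria of turn-based stochastic games are PPAD-hard to compute (Daskalakis, Golowich and Zhang 2023; Jin, Muthukumar and Sidford 2023). Those reductions design the actions and rewards. Mine can design only the recognition process, within the framework of Ali, Bernheim and Fan (2019), who showed how predictable recognition concentrates power. It starts from the Pure-Circuit problem of Deligkas, Fearnley, Hollender and Melissourgos (2022).

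## 3 Theoretical Principles

### 3.1 Equilibrium conditions

The players $N=\{1,\dots,n\}$ divide one dollar. They are risk neutral, and player $i$ has discount factor $\delta_i\in[0,1)$. In each period, independently of the past, player $i$ is recognized with probability $p_i>0$, where $\sum_i p_i\le1$. Her proposal passes if its supporters form a coalition in $\mathcal W_i$. This is a nonempty family of sets containing $i$, closed under supersets. If no proposal passes, bargaining continues.

Let $v_j$ be player $j$'s stationary expected payoff. She supports a proposal if it gives her at least $\xi_j\delta_jv_j$. The multiplier $\xi_j$ lies in $[0,1]\cup\{\infty\}$. A value below one means that she understates her strength, and $\infty$ means that she refuses every offer. The vector $\xi$ is redrawn each period and is hidden from the proposer. Its distribution may depend on the proposer and may have any correlation across players. The **standard model** has $\xi_j\equiv1$.

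Paying $j$ more than $\delta_jv_j$ is useless. An offer by $i$ is therefore a vector $z\in[0,1]^{N\setminus\{i\}}$ that pays $z_j\delta_jv_j$ to each $j$. It passes with probability
$$\Lambda_i(z)=\Pr\big(\{i\}\cup\{j\ne i:\xi_j\le z_j\}\in\mathcal W_i\big).$$
The proposer's expected gain over waiting is
$$\Gamma_i(z;v)=\Lambda_i(z)\Big(1-\delta_iv_i-\sum_{j\ne i}z_j\delta_jv_j\Big).$$

An **equilibrium** consists of a vector $v\ge0$ with $\sum_jv_j\le1$ and a lottery over offers for each proposer, such that:

- **(E1)** Proposer $i$ uses only offers that maximize $\Gamma_i(\cdot\,;v)$.
- **(E2)** For each $j$, $\;v_j=\delta_jv_j+p_j\,\mathbb E[\Gamma_j]-\sum_{i\ne j}p_i\,\mathbb E[\Lambda_i(z)(1-z_j)]\,\delta_jv_j$.

In the standard model, (E1) says that proposers buy cheapest winning coalitions. The two conditions are then the usual characterization of stationary subgame perfect equilibrium with undominated voting (Eraslan and McLennan 2013).

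**Assumption 1.** *There is a known rational $\theta>0$ such that $\theta\le1-\delta_i$ and $\theta\le p_i\Lambda_i(1,\dots,1)$ for all $i$.*

In the standard model this always holds, with $\theta=\min_i\min\{p_i,1-\delta_i\}$.

### 3.2 Why Wrong Guesses Are Informative

Add a fictitious player $0$ who holds the gain from agreeing now. Write
$$v_0=1-\sum_{j\in N}\delta_jv_j,\qquad \hat v=(v_0,v_1,\dots,v_n).$$
Represent an offer $z$ by $i\in N$ as the nonnegative vector $a_i$ with entries
$$a_{i0}=p_i\Lambda_i(z),\qquad a_{ii}=0,\qquad a_{ij}=p_i\Lambda_i(z)(1-z_j)\delta_j\quad(j\in N\setminus\{i\}).$$
A lottery is represented by the expectation of this vector. By construction, $a_i\cdot\hat v=p_i\,\mathbb E[\Gamma_i]$. Give player $0$ the fixed vector $a_0=(0,1-\delta_1,\dots,1-\delta_n)$. Let $m_k=\sum_{i=0}^na_{ik}$, and note that $0\le m_k\le1$.

The quantity $a_{ik}v_k$ is a flow from $k$ to $i$. Each legislator loses value to player $0$ through delay, and to proposers through exclusion.

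***Theoretical Result 1:*** *In equilibrium, the flows balance: $a_k\cdot\hat v=m_kv_k$ for $k=0,\dots,n$. Moreover, $v_0\ge\theta$ and $v_j\ge\theta^2$ for all $j\in N$.*

For $k\in N$, the equation is (E2) rearranged. It also holds for $k=0$, because total inflow equals total outflow. Next, $v_0\ge1-\max_j\delta_j\ge\theta$. Finally, proposer $j$ can offer $z=(1,\dots,1)$, so $v_j\ge m_jv_j=a_j\cdot\hat v\ge\theta v_0\ge\theta^2$.

All equilibrium payoffs therefore lie in the simplex
$$\mathcal D=\Big\{v\in\mathbb R^n:\ v_j\ge\theta^2/2\text{ for all }j,\quad\sum_jv_j\le1+\theta/2\Big\}.$$
On $\mathcal D$, every coordinate of $\hat v$ lies in $[\theta^2/2,\,3/2]$.

Now take any guess $v\in\mathcal D$. Let each proposer choose an offer or lottery whose expected gain at $v$ is within $\kappa\ge0$ of the maximum. Define the **imbalance** $g$ by
$$g_k=m_k-\frac{a_k\cdot\hat v}{v_k},\qquad k=0,\dots,n.$$

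**Proposition 1.** *An equilibrium exists, and all equilibria have the same payoff vector $v^*$. For every guess $v\in\mathcal D$, the imbalance satisfies $g\cdot\hat v=0$ and*
$$g\cdot\hat v^*\ \le\ -\frac{\theta^3}{400}\,\|\hat v-\hat v^*\|_\infty^2+\frac{2\kappa}{\theta^2}.\tag{1}$$

The proof, in Appendix A, makes two comparisons. The equilibrium offers are available at the guess, and the offers chosen at the guess are available in equilibrium. Balance of the equilibrium flow turns these comparisons into (1).

The restriction on thresholds matters. Take two players under unanimity, with $p_i=\delta_i=1/2$, and suppose each demands twice her continuation value. Then every division of the dollar reproduces itself as a stationary payoff vector.

## 4 Algorithm Design

The algorithm relies on a **proposal oracle** for the proposer's one-period problem. Given $i$ and a rational $v\in\mathcal D$, the oracle returns a rational offer $z$, with its rational passage probability $\Lambda_i(z)$, whose gain is within $\kappa$ of the maximum.

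For a target accuracy $\varepsilon\in(0,1)$, set
$$\beta=\frac{\varepsilon\theta^2}{4n},\qquad \eta=\frac{\theta^3\beta^2}{800},\qquad \kappa=\frac{\theta^2\eta}{2},\qquad \rho=\frac{\theta^2}{2n},\qquad L=\frac{6n}{\theta^2}.$$

1. Run the central-cut ellipsoid method from the ball of radius 2 in $\mathbb R^n$. At a center outside $\mathcal D$, cut with a violated constraint of $\mathcal D$.
2. At a center $v^t\in\mathcal D$, call the oracle for each proposer and compute the imbalance $g^t$. The function $h^t(u)=g^t\cdot\hat u$ is affine in $u$ and vanishes at $v^t$. Keep the half-space $h^t\le0$.
3. Stop when the volume falls below $(\eta\rho/L)^n$, or when some $h^t$ is identically zero.
4. By linear programming, find weights $\lambda_t\ge0$ summing to one such that $\sum_t\lambda_th^t\ge-\eta$ at the $n+1$ vertices of $\mathcal D$.
5. Output $\bar v=\sum_t\lambda_tv^t$. Each proposer uses the offer returned at $v^t$ with probability $\lambda_t$.

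The algorithm never has to determine which coalitions are tied. The weights $\lambda_t$ supply the required randomization.

## 5 Results

### 5.1 How Hard Is It To Compute Bargaining Power?

**Proposition 2.** *The algorithm makes $O\big(n^3\log(n/(\theta\varepsilon))\big)$ oracle calls. Its remaining work is polynomial in the lengths of the input and the oracle's answers, $\log(1/\theta)$ and $\log(1/\varepsilon)$. Its output satisfies $\|\bar v-v^*\|_\infty\le\varepsilon$. At $v^*$, each output lottery is within $\varepsilon$ of optimal, and (E2) holds up to $\varepsilon$.*

The running time depends only logarithmically on $1-\delta_i$, so very patient legislators pose no difficulty.

In the standard model, the oracle simply finds a cheapest winning coalition at given prices. The next result shows that no algorithm can avoid this task. Call a class of voting rules **tractable** if, for all rational $p$, $\delta$ and $\varepsilon$, the payoffs can be computed to within $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.

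**Proposition 3.** *Consider the standard model.*

*(a) A class of voting rules is tractable if and only if a cheapest coalition in each $\mathcal W_i$ can be found in polynomial time, for all nonnegative rational prices.*

*(b) The following are tractable: rules given by lists of minimal winning coalitions, weighted voting with integer weights written in unary, and intersections of any fixed number of such weighted rules.*

*(c) Weighted voting with weights written in binary is not tractable unless P = NP. Its payoffs can nevertheless be computed to within $\varepsilon$ in time polynomial in the input length, $1/\varepsilon$ and $1/\theta$.*

Part (b) covers parliaments in which parties vote their seats, as well as bicameral legislatures.

### 5.2 What Changes When Proposers Are Partly Predictable?

Now let three players $A,B,C$ bargain by simple majority, with a common discount factor $\delta\in(0,1)$. A public state $s$ in a finite set determines the proposer. After a rejection, the state moves according to a rational transition matrix $P$.

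Let $V(s)$ be the expected division of the dollar in state $s$. The prices of votes are
$$R(s)=\delta\sum_{s'}P(s,s')V(s').$$
To **buy** partner $j$ is to pay her $R_j(s)$, pay the other non-proposer $k$ nothing, and keep the rest. In a Markov equilibrium, the proposer buys a cheapest partner.

Call $V$ an **$\varepsilon$-equilibrium** if each $V(s)$ is a division of the dollar that lies within $\varepsilon$, in every coordinate, of a lottery over purchases of partners $j$ with $R_j(s)\le R_k(s)+\varepsilon$. This allows proposers to misjudge thresholds slightly.

**Proposition 4.** *Fix any rational $\delta\in(0,1)$ and let $\varepsilon=\delta^2/300$. Finding an $\varepsilon$-equilibrium of the three-player game is PPAD-complete.*

Suppose $A$ proposes today. If tomorrow's state favors $B$ over $C$, then $A$ buys $C$, so today's state favors $C$ over $B$. Each state thus negates a weighted average of its successors. Appendix D builds circuits from this operation.

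### 5.3 Does Diffuse Uncertainty Remove The Difficulty?

Keep the recognition process of Section 5.2, but adopt the boundary case of Agranov et al. (2025). Each threshold is uniform on $[0,\bar\tau]$, with $\bar\tau\ge1/2$, regardless of continuation values. Thresholds may be correlated across voters and are redrawn each period.

As those authors show, a proposer with continuation value $d$ does best by offering $(1-d)/2$ to a single partner. Suppose she does so and picks the partner by a fair coin.

**Proposition 5.** *Under this behavior, payoffs are unique for every $P$. Value iteration computes them to within $\varepsilon$ in $O\big((1-\delta)^{-1}\log(2/\varepsilon)\big)$ rounds.*

## 6 Conclusion

I reach three conclusions. First, when recognition is unpredictable, computing bargaining power is exactly as hard as finding a cheapest coalition, up to polynomial factors. Second, partial knowledge of future proposers makes the problem PPAD-complete in the smallest majoritarian legislature. Third, diffuse uncertainty about thresholds restores tractability in that legislature.

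The algorithm approximates payoffs to any desired precision but does not return closed forms. It also requires a fixed surplus, and finite thresholds that do not exceed continuation values. Whether it extends to the coalition-dependent surpluses for which Evdokimov (2026) proves uniqueness is a natural next question.

## A Appendix: Proof of Proposition 1

**Lemma 1.** *An equilibrium exists.*

*Proof.* For each $\xi$, the set of offers that pass is closed. Fatou's lemma then shows that $\Lambda_i$ is upper semicontinuous.

Let $\mathcal A_i$ be the convex hull of the closure of $\{a_i(z)\}$, which is compact. On $K=\{v\ge0:\sum_jv_j\le1\}$, map $v$ to the set of vectors
$$\big((1-m_j)v_j+a_j\cdot\hat v\big)_{j\in N},\qquad\text{where each }a_i\in\arg\max_{a\in\mathcal A_i}a\cdot\hat v.$$
These vectors are nonnegative, and their coordinates sum to $\sum_j\delta_jv_j+m_0v_0\le1$. The correspondence has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point $v$. The argument for Theoretical Result 1 shows that $\hat v>0$.

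It remains to realize each $a_i$ as a lottery over offers. It is a finite mixture of maximizers of the form $a=\lim_la_i(z^l)$, and we may assume $z^l\to z$. Upper semicontinuity gives $a\le a_i(z)$ in every coordinate. Since $a$ is a maximizer and $\hat v>0$, we have $a=a_i(z)$. ∎

Fix any equilibrium, with payoffs $v^*$ and offer vectors $a_i^*$. For a guess $v\in\mathcal D$, put
$$y_k=\frac{v_k}{v_k^*},\qquad \gamma=\max_{j\in N}\Big|\sqrt{y_j/y_0}-1\Big|.$$

**Lemma 2.** *We have $g\cdot\hat v=0$ and $-g\cdot\hat v^*\ge\theta^3\gamma^2-2\kappa/\theta^2$.*

*Proof.* The first claim is the identity $\sum_km_kv_k=\sum_ia_i\cdot\hat v$.

Let $f_{ik}=a^*_{ik}v^*_k\ge0$, for $i,k\in\{0,\dots,n\}$. By Theoretical Result 1, the $i$th row and the $i$th column of $f$ have the same sum. Hence
$$\sum_{i,k}f_{ik}\log(y_k/y_i)=0.\tag{2}$$
The equilibrium offers are optimal at $v^*$, so
$$\sum_km_kv_k^*=\sum_ia_i\cdot\hat v^*\le\sum_ia_i^*\cdot\hat v^*=\sum_{i,k}f_{ik}.\tag{3}$$
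The chosen offers are nearly optimal at $v$, so $a_i\cdot\hat v\ge a_i^*\cdot\hat v-\kappa$ for $i\in N$. Also $a_0=a_0^*$ and $\sum_{i\in N}1/y_i\le2/\theta^2$. Therefore
$$\sum_i\frac{a_i\cdot\hat v}{y_i}\ge\sum_{i,k}f_{ik}\frac{y_k}{y_i}-\frac{2\kappa}{\theta^2}.\tag{4}$$
Subtract (3) from (4) and use (2). This gives
$$-g\cdot\hat v^*\ge\sum_{i,k}f_{ik}\,\varphi(y_k/y_i)-\frac{2\kappa}{\theta^2},\qquad\text{where }\varphi(x)=x-1-\log x.$$
Since $\log x\le2(\sqrt x-1)$, we have $\varphi(x)\ge(\sqrt x-1)^2\ge0$. Keep only the terms with $i=0$, for which $f_{0j}=(1-\delta_j)v_j^*\ge\theta^3$. ∎

**Lemma 3.** *We have $\|\hat v-\hat v^*\|_\infty\le20\gamma$.*

*Proof.* The distance is at most $3/2$, so assume $\gamma<1/10$. The definition of $v_0$ gives
$$1=y_0\Big(v_0^*+\sum_j\delta_jv_j^*\,\frac{y_j}{y_0}\Big).$$
The bracket is a convex combination of numbers in $[(1-\gamma)^2,(1+\gamma)^2]$. So every $y_k$ lies between $\big(\frac{1-\gamma}{1+\gamma}\big)^2$ and its reciprocal. It follows that $|y_k-1|\le4\gamma/(1-\gamma)^2\le5\gamma$. Finally, $v_k^*\le1$. ∎

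Lemmas 2 and 3 give (1). If $v$ is the payoff vector of another equilibrium, its own lotteries have $\kappa=0$ and $g=0$. Then (1) forces $v=v^*$. ∎

## B Appendix: Proof of Proposition 2

I use the following form of the ellipsoid method (Grötschel, Lovász and Schrijver 1988, Theorem 3.2.1). Let $Q$ be a closed convex subset of the ball of radius 2 in $\mathbb R^n$. Suppose each query is answered by a half-space that contains $Q$ and whose boundary passes through the query. Then $O(n^2+n\log(1/\nu))$ queries of polynomial bit length produce an ellipsoid that contains $Q$ and has volume at most $\nu$, in oracle-polynomial time.

Our run is a valid run for the set $Q=\{u\in\mathcal D:h^t(u)\le0\text{ for all }t\}$ defined by the cuts actually made. This gives the stated running time.

*Step 1: The weights exist.* If some $h^t$ is identically zero, put all weight on it. Suppose not.

On $\mathcal D$ we have $a_k\cdot\hat v\le3/2$, so $|g_k^t|\le3/\theta^2$. The gradient of $h^t$ has entries $g_j^t-\delta_jg_0^t$, and so its $\ell_1$ norm is at most $L$. By Theoretical Result 1, $\mathcal D$ contains the cube of half-side $\rho$ centered at $v^*$.

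Suppose some $u\in\mathcal D$ had $h^t(u)<-\eta$ for all $t$. Let $\alpha=\eta/(2L)$. Every point of $(1-\alpha)u+\alpha\mathcal D$ is within $3\alpha/2$ of $u$ in each coordinate, and hence belongs to $Q$. This set has volume at least $(2\alpha\rho)^n=(\eta\rho/L)^n$, contradicting the stopping rule.

So $\max_th^t(u)\ge-\eta$ throughout $\mathcal D$. By the minimax theorem, there are weights such that $\bar h=\sum_t\lambda_th^t\ge-\eta$ on $\mathcal D$.

*Step 2: The payoffs are accurate.* Let $d_t=\|\hat v^t-\hat v^*\|_\infty$. Average (1) with the weights $\lambda_t$, and recall that $2\kappa/\theta^2=\eta$. We obtain
$$-\eta\le\bar h(v^*)\le\eta-\frac{\theta^3}{400}\sum_t\lambda_td_t^2.\tag{5}$$
Thus $\sum_t\lambda_td_t^2\le\beta^2$. Consequently $\|\bar v-v^*\|_\infty\le\sum_t\lambda_td_t\le\beta\le\varepsilon$.

*Step 3: The lotteries are accurate.* Every offer vector has $\ell_1$ norm at most $n$. So $a_i^t\cdot\hat v^*$ is within $\kappa+2nd_t$ of its maximum possible value. Averaging and dividing by $p_i\ge\theta$ bounds the proposer's loss by $3n\beta/\theta\le\varepsilon$.

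By (5), $|\bar h(v^*)|\le\eta$. Since $\bar h\ge-\eta$ on the cube around $v^*$, its gradient has $\ell_1$ norm at most $2\eta/\rho$. Write $\bar g=\sum_t\lambda_tg^t$. Then $|\bar g_0|=|\bar h(0)|\le3\eta/\rho$, and so $|\bar g_j|\le5\eta/\rho\le n\beta$.

For $j\in N$ we have $a_j^t\cdot\hat v^t\le1$ and $v_j^t\ge\theta^2/2$. Hence
$$\big|\,v_j^*g_j^t-(m_j^tv_j^*-a_j^t\cdot\hat v^*)\,\big|\le(n+2/\theta^2)\,d_t.$$
Averaging shows that the error in (E2) is at most $(2n+2/\theta^2)\beta\le\varepsilon$. ∎

## C Appendix: Proof of Proposition 3

*Part (a).* A cheapest-coalition algorithm is an exact proposal oracle, and $\log(1/\theta)$ is bounded by a multiple of the input length. Sufficiency follows from Proposition 2.

For necessity, suppose we seek player 1's cheapest coalition. Scale the other players' prices $\pi_j$ to integers, and replace each by $2^{n+1}\pi_j+2^j$. A cheapest coalition at the new prices is also cheapest at the old ones. The low-order bits of its cost identify its members, so it suffices to compute that cost, $\pi^*$.

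Set $\pi_1=1$, $M=\sum_j\pi_j$ and $p_j=\pi_j/M$. Let $\delta_1=0$, and let $\delta_j=\delta=1/(4nM)$ for $j\ne1$. A proposer pays at most $\delta$ in total, and a non-proposer receives at most $\delta$. Hence $|v_j^*-p_j|\le\delta$. Moreover,
$$v_1^*=\frac1M\Big(1-\delta\min_{S\in\mathcal W_1}\sum_{j\in S\setminus\{1\}}v_j^*\Big).$$
It follows that $M(1-Mv_1^*)/\delta$ is within $nM\delta=1/4$ of the integer $\pi^*$. Computing $v_1^*$ to within $\delta/(8M^2)$ therefore determines $\pi^*$.

*Part (b).* Lists can be searched directly. For weighted rules, use dynamic programming over the accumulated weight under each rule.

*Part (c).* With binary weights, finding a cheapest coalition is the NP-hard minimum knapsack problem, so the first claim follows from (a).

For the second, round the prices $\delta_jv_j$ down to multiples of $\kappa/n$. They sum to less than one, so there are at most $n/\kappa+1$ possible total costs. Dynamic programming finds the greatest weight attainable at each cost. This yields a coalition within $\kappa$ of the cheapest, and $1/\kappa$ is polynomial in $n$, $1/\varepsilon$ and $1/\theta$. Apply Proposition 2. ∎

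## D Appendix: Proof of Proposition 4

*Step 1: Membership.* Let the proposer perceive $R_k-R_j$ with an error uniform on $[-\varepsilon,\varepsilon]$, and buy the partner who appears cheaper. She never buys $j$ when $R_j>R_k+\varepsilon$.

The resulting expected divisions define a Lipschitz, polynomial-time computable map from a product of simplices to itself. Any point that this map moves by at most $\varepsilon$ is an $\varepsilon$-equilibrium. Finding such a point is in PPAD (Etessami and Yannakakis 2010).

*Step 2: The source problem.* An instance of Pure-Circuit has nodes and gates, and each node is the output of exactly one gate. The task is to label the nodes with $0$, $1$ or $\perp$, subject to two kinds of constraint:

- A NOR gate has two inputs. Its output is $1$ if both inputs are $0$, and $0$ if either input is $1$.
- A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs equal it.

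This problem is PPAD-complete (Deligkas et al. 2022).

*Step 3: The states.* There are two absorbing states. Player $B$ proposes in state $b$, and player $C$ proposes in state $c$.

Every other state is a *gate state*, in which $A$ proposes. A gate state of type $G_\pm(s_1,s_2)$ moves to each of the gate states $s_1,s_2$ with probability $1/8$, or with probability $1/4$ if they coincide. It moves to $b$ with probability $3/8\pm\delta/40$, and to $c$ with probability $3/8\mp\delta/40$. These last two probabilities lie in $[7/20,\,2/5]$.

Fix an $\varepsilon$-equilibrium and let $D(s)=V_B(s)-V_C(s)$. Label a gate state $1$ if $D\ge\delta/3$, $0$ if $D\le-\delta/3$, and $\perp$ otherwise.

*Step 4: Payoff bounds.* In state $b$, the partner's price is at most $(R_A+R_C)/2+\varepsilon$. Hence $V_A+V_C\le(V_A+V_C)/2+3\varepsilon$. This gives $V_B(b)\ge1-6\varepsilon$ and $D(b)\in[1-12\varepsilon,1]$. The symmetric bounds hold in state $c$.

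In a gate state, the partner's price is at most $\delta/2+\varepsilon$, so $|D|\le\delta/2+3\varepsilon$. Both $R_B$ and $R_C$ are at least $7\delta/20-3\varepsilon$. If $R_B-R_C>\varepsilon$, then $A$ must buy $C$, and
$$D\le-7\delta/20+5\varepsilon\le-\delta/3.$$
The state is then labeled $0$. Symmetrically, it is labeled $1$ if $R_B-R_C<-\varepsilon$.

In a state of type $G_\pm(s_1,s_2)$, the bounds for $b$ and $c$ give
$$|R_B-R_C-\delta X|<5\varepsilon,\qquad\text{where }X=\frac{D(s_1)+D(s_2)}8\pm\frac\delta{20}.$$
Since $\delta^2/50=6\varepsilon$, the label is $0$ if $X\ge\delta/50$, and $1$ if $X\le-\delta/50$.

*Step 5: The gates.* Create one gate state for each node.

The output of a NOR gate has type $G_+$ applied to its two inputs. If both inputs are $0$, then $X\le-\delta/12+\delta/20=-\delta/30$. If either input is $1$, then
$$X\ge\frac{\delta/3-\delta/2-3\varepsilon}8+\frac\delta{20}>\frac\delta{50}.$$
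So the constraint holds. In particular, $G_+(s,s)$ negates a label in $\{0,1\}$.

For a PURIFY gate with input $s$, add states $s^+=G_+(s,s)$ and $s^-=G_-(s,s)$. The state $s^-$ also negates a label in $\{0,1\}$: input $1$ gives $X\ge\delta/30$, and input $0$ gives $X\le-\delta/20$. Whatever the label of $s$, the state $s^+$ is labeled $0$ if $D(s)\ge0$, and $s^-$ is labeled $1$ if $D(s)\le0$. Let the two outputs have types $G_+(s^+,s^+)$ and $G_+(s^-,s^-)$. They satisfy the PURIFY constraint.

The game has size linear in the instance, and every $\varepsilon$-equilibrium yields a solution. ∎

## E Appendix: Proof of Proposition 5

Let $i$ be the proposer and $d=R_i$. By the union bound, an offer that pays $x$ in total passes with probability at most $x/\bar\tau$. A positive gain is therefore at most $(1-d-x)x/\bar\tau$. This bound is largest at $x=(1-d)/2$, where paying a single partner attains it.

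That offer passes with probability $\Lambda=(1-d)/(2\bar\tau)\le1$. Payoffs are
$$V_i=d+\frac{(1-d)^2}{4\bar\tau},\qquad V_j=(1-\Lambda)R_j+\frac{(1-d)^2}{8\bar\tau}\quad(j\ne i).$$
This map sends the convex set $\{R\ge0:\sum_kR_k\le1\}$ to itself.

For $j\ne i$, the column of its Jacobian corresponding to $R_j$ has the single nonzero entry $1-\Lambda$. The column corresponding to $d$ has the entry $1-\Lambda$ and two entries of the form
$$\frac{R_j-(1-d)/2}{2\bar\tau}.$$
Each of these is at most $\Lambda/2$ in absolute value, because $0\le R_j\le1-d$. So the map is nonexpansive in the $\ell_1$ norm.

Composing it with $R(s)=\delta\sum_{s'}P(s,s')V(s')$ gives a contraction with modulus $\delta$ in the norm $\max_s\|V(s)\|_1$. Uniqueness and the convergence rate follow. ∎
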